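\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.8cm,right=2.8cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Lm}{\Lambda}
\newcommand{\hi}{\hat{i}}

\title[Closed geodesics on pinched Finsler spheres]{A counting proof of the existence of $n$ closed geodesics on pinched Finsler $n$-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duan and Xie showed that a Finsler sphere $S^n$, $n\ge4$, with reversibility $\lambda$ and flag curvature $(\frac{2n-3}{n-1})^2(\frac{\lambda}{\lambda+1})^2<K\le1$ has at least $n$ prime closed geodesics. We give a short proof by the pigeonhole principle. It uses neither the common index jump theorem nor symplectic normal forms, and it needs only that all average indices exceed $2n-3$. We also recover their bound $2[\frac n2]-1$ for the number of non-hyperbolic prime closed geodesics when the total number is finite.
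\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

The purpose of this paper is to give a short proof of a theorem of Duan and Xie \cite{DX} on the number of closed geodesics on positively curved Finsler spheres.

The iterates of a closed geodesic $c:S^1=\R/\Z\to (S^n,F)$ are the curves $c^m(t)=c(mt)$, and $c$ is \emph{prime} if it is not a higher iterate of a closed geodesic. We identify two closed geodesics when they differ by a translation of the parameter, and only then. In particular, different iterates of $c$ are different closed geodesics. Let $\Nn(S^n,F)$ be the number of prime closed geodesics. We write $i(c)$ for the Morse index of $c$ and $\hi(c)=\lim_{m\to\infty}i(c^m)/m$ for its \emph{average index}, so that $\hi(c^m)=m\hi(c)$. We call $c$ \emph{hyperbolic} if its linearized Poincar\'e map $P_c$ has no eigenvalue of modulus one.

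Katok \cite{Kat} found metrics with $\Nn(S^n,F)=2[\frac{n+1}{2}]$, and Anosov \cite{Ano} conjectured that no metric has fewer. Bangert and Long \cite{BaL} settled the case $n=2$. In higher dimensions many results involve the flag curvature $K$ and Rademacher's reversibility $\lambda=\max\{F(-X)\mid F(X)=1\}$. For $(\frac{\lambda}{\lambda+1})^2<K\le1$, Wang proved the conjecture when all closed geodesics are non-degenerate \cite{Wan2}, and obtained $[\frac{n+1}{2}]$ prime closed geodesics in general \cite{Wan4}. Dong and Duan \cite{DD} recently raised the latter bound to $\frac n2+1$ for even $n\ge4$. Under a stronger pinching, Rademacher \cite{Rad5} found $n-2$ prime closed geodesics. Duan and Xie \cite{DX} reached $n$, which is the conjectured number for even $n$, under the condition
\begin{equation}\label{pinch}
\left(\frac{2n-3}{n-1}\right)^2\left(\frac{\lambda}{\lambda+1}\right)^2<K\le1,\qquad \lambda<\frac{n-1}{n-2}.
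\end{equation}

\subsection{Main results}

We reprove the following theorem, in which no non-degeneracy is assumed.

\begin{theorem}[{\cite[Theorem 1.1]{DX}}]\label{main}
If $n\ge4$ and $(S^n,F)$ satisfies \eqref{pinch}, then $\Nn(S^n,F)\ge n$.
\end{theorem}

Curvature enters our proof only through the average index. What we actually show is the following.

\begin{theorem}\label{average}
Let $n\ge2$. If $\hi(c)>2n-3$ for every closed geodesic $c$ on $(S^n,F)$, then $\Nn(S^n,F)\ge n$.
\end{theorem}

With one further tool, the mean index identity, we also recover \cite[Theorem 1.2]{DX}. This supplement plays no part in the proofs of the two theorems above.

\begin{theorem}\label{stable}
Under the hypothesis of Theorem \ref{main} or of Theorem \ref{average}, if $\Nn(S^n,F)<\infty$, then at least $2[\frac n2]-1$ prime closed geodesics are non-hyperbolic.
\end{theorem}

\subsection{Outline of the proof}

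Put $d=n-1$ and suppose that there are $p<\infty$ prime closed geodesics. Dirichlet's approximation theorem gives a multiple $T$ of $4d$ that is close to a multiple of each of the $p$ average indices. Lusternik--Schnirelmann theory attaches different closed geodesics to the $3d-1$ degrees
\[
T-3d+2,\ T-3d+4,\ \dots,\ T+3d-2.
\]
In the degrees $T\pm d$ the Betti number of the loop space modulo $S^1$ is two, and this gives two more closed geodesics. At most three iterates of each prime closed geodesic can contribute to this range of degrees. Hence $3p\ge3d+1$, that is, $p\ge n$.

The proof in \cite{DX} uses the enhanced common index jump theorem \cite{DLW}, Long's normal forms and precise iteration formulae \cite{Lon}, a parity analysis of iterated indices, and an elliptic closed geodesic with prescribed critical module supplied by \cite{Dua1,Dua2}. None of these is needed here. Our only fact from index iteration theory is Lemma \ref{band}, which follows in a few lines from Bott's formula.

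Several of the ideas are borrowed. Dividing the number of Lusternik--Schnirelmann geodesics by the number of available iterates is Rademacher's method in \cite{Rad5}. Playing the Betti number two in degree $T-d$ against Proposition \ref{local}(ii) is the last step of Duan and Xie. In the non-degenerate case both degrees $T\pm d$ are used in \cite{Wan2,GG}. Simultaneous approximation of average indices is one ingredient of the common index jump theorem of Long and Zhu \cite{LoZ}. Our contribution is to observe that this ingredient alone makes Proposition \ref{local}(ii) applicable in both degrees $T\pm d$, and that one count over three consecutive iterates then finishes the proof.

\medskip

Throughout, $d=n-1\ge1$, $\N=\{1,2,\dots\}$, $\U$ is the unit circle in $\C$, and $[a]$ is the integer part of $a$. Homology and cohomology have rational coefficients.

\section{Critical point theory and Lusternik--Schnirelmann theory}

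In this section we assume:

\medskip
\noindent\textbf{(F)} \emph{$(S^n,F)$ has finitely many prime closed geodesics $c_1,\dots,c_p$, and their average indices are positive.}

\subsection{Critical modules and Betti numbers}

Let $\Lm$ be the manifold of $H^1$-loops in $S^n$, with $S^1$ acting by translation of the parameter, and let $\Lm^0$ be the set of constant loops. The energy $E(\gamma)=\frac12\int_0^1F(\dot\gamma)^2dt$ is invariant and satisfies the Palais--Smale condition \cite{Mer}. Its critical orbits outside $\Lm^0$ are the closed geodesics, and by (F) they are isolated. For a closed geodesic $c$, prime or not, set $\nu(c)=\dim\ker E''(c)-1$ and $\Lm(c)=\{E<E(c)\}$. Its critical modules and their dimensions are
\[
\overline C_q(E,c)=H_q\big((\Lm(c)\cup S^1\cdot c)/S^1,\Lm(c)/S^1\big),\qquad \beta_q(c)=\dim\overline C_q(E,c)<\infty .
\]
We say that $c$ is \emph{visible in degree $q$} if $\beta_q(c)\neq0$.

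\begin{proposition}[{\cite[Satz 6.13]{Rad2}; see also \cite[Lemma 4]{Rad5}}]\label{local}
Let $c$ be visible in degree $q$.

\textup{(i)} We have $i(c)\le q\le i(c)+\nu(c)$.

\textup{(ii)} If $q=i(c)$ or $q=i(c)+\nu(c)$, then $\beta_q(c)=1$ and $c$ is visible in no other degree.
\end{proposition}

This is standard Gromoll--Meyer theory: in case (ii), $c$ is a local minimum or maximum of $E$ on its characteristic manifold.

\begin{theorem}[{\cite{Hin}, \cite[Theorem 2.4 and Remark 2.5]{Rad1}}]\label{betti}
Let $s=2d$ if $n$ is even and $s=d$ if $n$ is odd. The numbers $b_q=\dim H_q(\Lm/S^1,\Lm^0/S^1)$ are given by
\[
\sum_q b_qt^q=t^d\left(\frac1{1-t^2}+\frac{t^s}{1-t^s}\right).
\]
In particular, $b_q=2$ for $q=3d,5d,7d,\dots$.
\end{theorem}

Let $M_q=\sum_c\beta_q(c)$, where $c$ runs over all closed geodesics. The Morse inequalities \cite[Section 6.1]{Rad2} state that for every $k\ge0$,
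\begin{equation}\label{morse}
M_k\ge b_k,\qquad \sum_{q\le k}(-1)^{k-q}(M_q-b_q)\ge0.
\end{equation}

\subsection{Lusternik--Schnirelmann theory}

Borel equivariant cohomology $H^*_{S^1}$ is a module over $H^*(BS^1)=\Q[\eta]$, where $\deg\eta=2$. We need one more fact about the topology of $\Lm$.

\begin{theorem}[{\cite[Proposition 3.1]{Rad3}}]\label{class}
There is a class $z\in H^{d+2}_{S^1}(\Lm,\Lm^0)$ with $\eta^lz\ne0$ for all $l\ge0$.
\end{theorem}

The following consequence is known (see \cite[Section 5]{Rad3} and \cite{Wan3}). We include the usual argument.

\begin{lemma}\label{LS}
Under \textup{(F)}, there are pairwise different closed geodesics $x_q$, $q\in d+2\N$, such that $x_q$ is visible in degree $q$.
\end{lemma}

\begin{proof}
List the positive critical values $m^2E(c_j)$ as $a_1<a_2<\cdots$. Put $X_0=\Lm^0$ and $X_k=\{E\le\frac12(a_k+a_{k+1})\}$ for $k\ge1$. Equivariant deformation and excision give an isomorphism of $\Q[\eta]$-modules
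\[
H^*_{S^1}(X_k,X_{k-1})\cong\bigoplus_{E(c)=a_k}H^*_{S^1}(U_c^-\cup S^1\cdot c,\,U_c^-),
\]
where $U_c$ is an invariant tubular neighborhood of $S^1\cdot c$ and $U_c^-=U_c\cap\Lm(c)$. The isotropy group $\Gamma$ of $c$ is finite. Hence the summand of $c$ is dual to $\overline C_*(E,c)$, and $\eta$ annihilates it because $H^2_{S^1}(U_c)=H^2(B\Gamma)=0$.

Let $0\ne w\in H^q_{S^1}(\Lm,X_0)$. Since singular cycles have compact support, there is a least $k=k(w)\ge1$ such that $w$ restricts non-trivially to $(X_k,X_0)$. By the exact sequence of the triple $(X_k,X_{k-1},X_0)$, this restriction is the image of a non-zero $v\in H^q_{S^1}(X_k,X_{k-1})$. So some closed geodesic of energy $a_{k(w)}$ is visible in degree $q$. As $\eta v=0$, the class $\eta w$ vanishes on $(X_k,X_0)$, and thus $k(\eta w)>k(w)$ if $\eta w\ne0$. Taking $w=z,\eta z,\eta^2z,\dots$ gives closed geodesics $x_{d+2},x_{d+4},\dots$ of strictly increasing energy.
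\end{proof}

\section{Index estimates for closed geodesics}

The first estimate is also known; see \cite[Theorem 10.1.2]{Lon}.

\begin{lemma}\label{band}
Every closed geodesic $c$ on $(S^n,F)$ satisfies
\[
\hi(c)-d\le i(c)\le i(c)+\nu(c)\le\hi(c)+d.
\]
If $c$ is hyperbolic, then $\nu(c)=0$ and $i(c)=\hi(c)$.
\end{lemma}

\begin{proof}
For $\omega\in\U$, let $V_\omega$ be the space of complex normal $H^1$-vector fields $X$ along $c|_{[0,1]}$ with $X(1)=\omega X(0)$. Let $i_\omega$ and $\nu_\omega$ be the index and nullity of the Hermitian index form on $V_\omega$, so that $i_1=i(c)$ and $\nu_1=\nu(c)$. By Bott \cite{Bot} (see \cite[Chapter 4]{Rad2} for Finsler metrics),
\[
i(c^m)=\sum_{\omega^m=1}i_\omega,\qquad \nu_\omega=\dim_\C\ker(P_c-\omega I),
\]
and $i_\omega$ is locally constant away from the eigenvalues of $P_c$. Thus $\hi(c)$ is the mean value over $\U$ both of $i_\omega$ and of $i_\omega+\nu_\omega$. The assertion about hyperbolic $c$ follows.

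The numbers $i_\omega$ and $i_\omega+\nu_\omega$ are the largest dimensions of a negative definite and of a negative semidefinite subspace of $V_\omega$, respectively. The fields vanishing at both ends form a subspace of codimension $d$ in every $V_\omega$. Intersecting with this subspace gives
\[
i_\omega-d\le i_1,\qquad i_1+\nu_1-d\le i_\omega+\nu_\omega .
\]
Now take mean values.
\end{proof}

\begin{lemma}\label{edge}
Assume \textup{(F)}, and let $c$ be visible in degree $q$.

\textup{(i)} We have $|q-\hi(c)|\le d$.

\textup{(ii)} If $|q-\hi(c)|>d-1$, then $\beta_q(c)=1$ and $c$ is visible in no other degree.
\end{lemma}

\begin{proof}
Part (i) follows from Proposition \ref{local}(i) and Lemma \ref{band}. If $i(c)+1\le q\le i(c)+\nu(c)-1$, then Lemma \ref{band} gives $|q-\hi(c)|\le d-1$. So in case (ii) the integer $q$ equals $i(c)$ or $i(c)+\nu(c)$, and Proposition \ref{local}(ii) applies.
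\end{proof}

Finally, we quote Rademacher's comparison estimate, which comes from his lower bound $\pi(1+\frac1\lambda)$ for the length of a closed geodesic \cite{Rad4}.

\begin{theorem}[{\cite[Lemma 2]{Rad5}}]\label{compare}
If $(S^n,F)$ satisfies $(\frac{\lambda}{\lambda+1})^2<\delta\le K\le1$, then every closed geodesic $c$ has $\hi(c)\ge(n-1)\sqrt\delta\,\frac{\lambda+1}{\lambda}$.
\end{theorem}

\section{Proofs of the main results}

\subsection{Proof of Theorems \ref{main} and \ref{average}}\label{count}

Suppose that \eqref{pinch} holds. By compactness $K$ attains its minimum $\delta$, and $\sqrt\delta>\frac{2n-3}{n-1}\frac{\lambda}{\lambda+1}$. Theorem \ref{compare} then gives $\hi(c)>2n-3$ for every closed geodesic $c$. It therefore suffices to prove Theorem \ref{average}. We may assume (F), with $\hi(c_j)>2n-3=2d-1$ for $1\le j\le p$.

\medskip
\noindent\textbf{Step 1.} \emph{The choice of $T$.}
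\smallskip

Fix $\epsilon\in(0,1)$ with $\hi(c_j)>2d-1+\epsilon$ for all $j$. Dirichlet's simultaneous approximation theorem, applied to the $p$ numbers $4d/\hi(c_j)$, yields $T\in4d\N$ and $m_1,\dots,m_p\in\N$ such that
\begin{equation}\label{near}
|\hi(c_j^{m_j})-T|=|m_j\hi(c_j)-T|<\epsilon<1,\qquad 1\le j\le p.
\end{equation}
For $m\ne m_j$ the triangle inequality gives
\begin{equation}\label{far}
|\hi(c_j^m)-T|>|m-m_j|\,\hi(c_j)-\epsilon>|m-m_j|\,(2d-1).
\end{equation}
So the distance from any average index to $T$ is either less than $1$ or more than $2d-1$. In both cases,
\begin{equation}\label{gap}
|\hi(c)-(T\pm d)|>d-1\qquad\text{for every closed geodesic }c.
\end{equation}

\medskip
\noindent\textbf{Step 2.} \emph{At least $3d+1$ closed geodesics are visible in some degree of}
\[
G=\{T-3d+2,\ T-3d+4,\ \dots,\ T+3d-2\}.
\]

The set $G$ has $3d-1$ elements, contains $T\pm d$, and lies in $d+2\N$. Lemma \ref{LS} provides $3d-1$ different closed geodesics $x_q$, $q\in G$.

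Now let $q=T-d$ or $q=T+d$. Then $q$ is an odd multiple of $d$ and $q\ge3d$, so $M_q\ge b_q=2$. By \eqref{gap} and Lemma \ref{edge}(ii), each closed geodesic visible in degree $q$ contributes exactly $1$ to $M_q$ and is visible in no other degree. Hence there is a closed geodesic $y_q\ne x_q$ that is visible in degree $q$ and in no other. It follows that $y_{T-d}$ and $y_{T+d}$ differ from each other and from all $x_r$, $r\in G$. This makes $3d+1$ in total.

\medskip
\noindent\textbf{Step 3.} \emph{At most $3p$ closed geodesics are visible in some degree of $G$.}
\smallskip

If $c_j^m$ is visible in degree $q\in G$, then Lemma \ref{edge}(i) gives
\[
|\hi(c_j^m)-T|\le d+|q-T|\le d+(3d-2)=2(2d-1).
\]
By \eqref{far}, this forces $m\in\{m_j-1,m_j,m_j+1\}$.

\medskip

Steps 2 and 3 give $3p\ge3d+1$. As $p$ is an integer, $p\ge d+1=n$. \qed

\subsection{Proof of Theorem \ref{stable}}

Let $\chi(c)=\sum_q(-1)^q\beta_q(c)$. Under (F), each sequence $m\mapsto\chi(c_j^m)$ is periodic, and the mean values $\hat\chi_j$ of these sequences satisfy Rademacher's mean index identity
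\[
\sum_{j=1}^p\frac{\hat\chi_j}{\hi(c_j)}=(-1)^d\left(\frac12+\frac1s\right),
\]
with $s$ as in Theorem \ref{betti}; see \cite[Theorem 7.9]{Rad2} and \cite[Lemma 5.2 and Theorem 5.5]{Wan1}.

Let $R$ be a common period of these sequences. In Step 1 above, take $\epsilon$ so small that also $\epsilon\sum_j|\hat\chi_j|/\hi(c_j)<1$, and apply Dirichlet's theorem to the numbers $4d/(R\,\hi(c_j))$. Then \eqref{near}--\eqref{gap} hold with every $m_j$ divisible by $R$. Put $A=T/2+T/s\in\N$. We have
\begin{equation}\label{euler}
\sum_{j=1}^p\sum_{m=1}^{m_j}\chi(c_j^m)=\sum_{j=1}^pm_j\hat\chi_j=(-1)^dA,
\end{equation}
because the two sides of the last equality are integers which, by \eqref{near} and the mean index identity, differ by less than $1$. The next argument follows \cite{Wan1,Dua1}; see also \cite{DD}.

\medskip
\noindent\textbf{Claim.} \emph{Some iterate $y=c_j^{m_j}$ is visible in degree $T+d$.}
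\smallskip

By \eqref{near}, \eqref{far} and Lemma \ref{edge}(i), the iterate $c_j^m$ can be visible only in degrees $\le T+d$ if $m=m_j$, only in degrees $\le T-d$ if $m<m_j$, and only in degrees $\ge T+d$ if $m>m_j$. If the claim fails, the left side of \eqref{euler} therefore equals $\sum_{q<T+d}(-1)^qM_q$. The second inequality in \eqref{morse} with $k=T+d-1$, together with Theorem \ref{betti}, now gives the contradiction
\[
A=\sum_{q<T+d}(-1)^{q-d}M_q\le\sum_{q<T+d}(-1)^{q-d}b_q=\frac T2+\left(\frac Ts-1\right)=A-1.
\]
This proves the claim.

\medskip

By \eqref{gap} and Lemma \ref{edge}(ii), $y$ differs from the $d-1$ closed geodesics $x_q$ with $|q-T|\le d-2$. These satisfy $|\hi(x_q)-T|\le2d-2$, so by \eqref{far} they too have the form $c_j^{m_j}$. We obtain $d$ different values of $j$ for which the iterates $c_j^{m_j}$ are visible in the respective degrees $T-d+2,T-d+4,\dots,T+d$.

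If $c_j$ is hyperbolic, then Lemma \ref{band} and \eqref{near} show that $c_j^{m_j}$ has nullity $0$ and index $T$, so it can be visible only in degree $T$. This degree does not occur in the list when $n$ is even, and it occurs once when $n$ is odd. The number of non-hyperbolic prime closed geodesics is thus at least $n-1$ for even $n$ and at least $n-2$ for odd $n$. \qed

\end{document}
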